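\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}\def\T{\mathbb{T}}\def\D{\mathbb{D}}
\def\I{\mathcal{I}}\def\LL{\mathcal{L}}\def\EE{\mathcal{E}}\def\NN{\mathcal{N}}
\def\Cont{\operatorname{Cont}}\def\SCont{\operatorname{SCont}}
\def\Id{\operatorname{Id}}\def\Im{\operatorname{Im}}

\begin{document}

\title{On translated points and contact mapping classes of prequantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed prequantizations with a strict contactomorphism that is contact isotopic to the identity and moves every Reeb orbit. Thus Sandon's conjecture on translated points fails for maps preserving the contact form, even when the Reeb flow is a free circle action. The contactomorphism can be taken to lift the time-one map of a nowhere vanishing symplectic vector field. We also find a lift of such a time-one map which is formally trivial but has infinite order in the contact mapping class group. This answers three questions of Allout and Sa\u glam.
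\end{abstract}

\maketitle

\section{Introduction}

A basic question about a closed manifold $V$ with a contact form $\lambda$ is how much of Hamiltonian fixed point theory survives in $\Cont^0(V,\xi)$, the identity component of the group $\Cont(V,\xi)$ of co-orientation preserving contactomorphisms of $\xi=\ker\lambda$. A \emph{translated point} of a contactomorphism $\Phi$ is a point $x$ such that $(\Phi^*\lambda)_x=\lambda_x$ and $\Phi(x)$ lies on the Reeb orbit of $x$. Sandon \cite{San} conjectured an analogue of the Arnold conjecture, according to which every $\Phi\in\Cont^0(V,\xi)$ has translated points. Cant \cite{Can} disproved this on spheres, using maps for which the first condition holds only on a very small set.

That mechanism is unavailable in the group $\SCont(V,\lambda)$ of \emph{strict} contactomorphisms, those with $\Phi^*\lambda=\lambda$. For them a translated point is just a point on an invariant Reeb orbit, and its existence for $\Phi\in\Cont^0(V,\xi)$ was also conjectured by Mazzucchelli \cite{Maz}. The model case is a \emph{prequantization} $(V,\lambda)\to(M,\omega)$, where the Reeb flow is a free action of $\S^1=\R/\Z$ with quotient $M$ and $d\lambda$ descends to $\omega$. Here a strict $\Phi$ covers a symplectomorphism $\overline\Phi$, and its translated points are the points over the fixed points of $\overline\Phi$. If $\Phi$ is joined to the identity through strict contactomorphisms, then $\overline\Phi$ is Hamiltonian and has a fixed point \cite{FO,LT}. Our main result says that an arbitrary contact isotopy is not enough.

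\begin{theorem}\label{main}
In every sufficiently large odd dimension there are a closed simply connected prequantization $(V,\lambda)$ and an element of finite order in $\SCont(V,\lambda)$ which is contact isotopic to the identity and has no translated points.
\end{theorem}

Let $\alpha$ be a closed integral 1-form on $M$ and define $X_\alpha$ by $\imath_{X_\alpha}\omega=-\alpha$. The time-one map of $X_\alpha$ has a strict lift $L_\alpha$, unique up to the Reeb flow. Allout and Sa\u glam \cite{AS} study the resulting homomorphism
$$\I:H^1_{dR}(M,\Z)/\Gamma_\omega\to\pi_0(\Cont(V,\xi)),\qquad[\alpha]\mapsto[L_\alpha],$$
where $\Gamma_\omega$ is the flux group, and prove that it is injective for a class of bases $M$. They raise three questions. Can $\I$ fail to be injective? Can its kernel contain a nowhere vanishing $\alpha$ for which the time-one map of $X_\alpha$ has no fixed points? Can a non-trivial class in its image be \emph{formally trivial}, that is, connected to the identity through pairs consisting of a diffeomorphism and a bundle automorphism of $TV$ covering it and preserving $\xi$ conformally symplectically? The second question was motivated by the lack of any known strict contactomorphism in $\Cont^0$ without translated points. The answer to all three is yes.

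\begin{theorem}\label{flux}
There are a closed prequantization $(V,\lambda)\to(M,\omega)$ and a nowhere vanishing closed integral 1-form $\alpha$ on $M$ such that the time-one map of $X_\alpha$ has no fixed points and $L_\alpha$ is contact isotopic to the identity. In particular, $\I$ is not injective.
\end{theorem}

\begin{theorem}\label{rigid}
There are a closed 7-dimensional prequantization $(V,\lambda)\to(M,\omega)$ and a nowhere vanishing closed integral 1-form $\alpha$ on $M$ such that $L_\alpha$ is formally trivial and has infinite order in $\pi_0(\Cont(V,\xi))$.
\end{theorem}

The contact isotopies come from a general flexibility statement. Let $(P,\theta)\to(B,\omega)$ be a closed prequantization and $\varphi\in\SCont(P,\theta)$. The mapping torus $B_\varphi\to\S^1$ of $\overline\varphi$ carries a circle bundle $P_\varphi$, the mapping torus of $\varphi$. It also carries its vertical tangent bundle $T_\varphi$, which is symplectic and hence complex. We call $\varphi$ \emph{tangentially trivial} if there is a diffeomorphism $B\times\S^1\to B_\varphi$ over $\S^1$ under which $P_\varphi$ and $T_\varphi$ become isomorphic to pull-backs of bundles on $B$. We call it \emph{stably tangentially trivial} if this holds with $T_\varphi$ replaced by its class in complex $K$-theory. For $k,n\geq1$ the bundle $P$ determines a prequantization
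$$V_{k,n}\to(B\times\C P^n,\,k\omega\oplus\omega_{FS}),$$
where lines have $\omega_{FS}$-area one, and $\varphi$ determines a strict contactomorphism $\varphi_{k,n}$ of $V_{k,n}$ covering $\overline\varphi\times\Id$.

\begin{theorem}\label{flex}
Let $\dim B=2m$ and suppose that $\varphi$ is stably tangentially trivial. Then $\varphi_{k,n}$ is contact isotopic to the identity for all sufficiently large $k$ and all $n\geq4m(m+1)$.
\end{theorem}

Let us explain the ideas. The manifold $V_{k,n}$ is the sphere bundle of a very negative vector bundle over $B$. We deform its contact form by a fibrewise linear term, built from approximately holomorphic sections. At the end of the deformation, $V_{k,n}$ is the boundary of a standard neighbourhood of $B$ viewed as an \emph{isotropic} submanifold. This neighbourhood depends only on smooth and bundle data, and Theorem \ref{flex} follows.

For Theorem \ref{main} we then need a stably tangentially trivial $\varphi$ such that $\overline\varphi$ has no fixed points. We obtain $\overline\varphi$ as a product of commuting maps of distinct prime orders without a common fixed point. After localization at any one prime, each factor becomes part of a circle action. This makes $\overline\varphi$ homotopic to the identity, and surgery theory improves the homotopy to an isotopy.

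We now place these results among earlier work. The existence of translated points has been studied by Floer theory for hypertight contact forms \cite{AFM}, for classes of prequantizations \cite{BKK,GZ}, and for certain finite quotients of fillable manifolds \cite{CKZ}. Merry and Naef \cite{MN} find infinitely many invariant Reeb orbits of strict contactomorphisms on many fibrewise star-shaped hypersurfaces in cotangent bundles. In the other direction, Hedicke and Shelukhin \cite{HS} extend Cant's examples and relate them to non-orderability and to subcritical polarizations. That some prequantizations bound subcritical domains goes back to Biran and Cieliebak \cite{BC}, whose examples are the model for Theorem \ref{flex}.

Playing different primes against each other to remove fixed points is an idea of Conner and Floyd \cite{CF}. Our gluing is a twisted symplectic sum \cite{Gom} of the kind used by Akhmedov \cite{Akh}, and the surgery argument follows the finiteness arguments of Sullivan \cite{Sul}. Mapping tori were used to study flux by Seidel \cite{Se3}. The proof of Theorem \ref{rigid} combines his knotted Lagrangian spheres \cite{Se1} with the Legendrian link method of Lanzat and Zapolsky \cite{LZ}.

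\subsection*{Questions and further discussion}
We have not tried to optimize the dimension in Theorem \ref{main}; the proof works from dimension $251$ on. We do not know whether there are such prequantizations in dimension five, or whether Theorem \ref{flex} holds with $n=1$. The order of our contactomorphism is a product of four primes, and we do not know whether it can be a single prime.

\subsection*{Outline of the paper}
Section \ref{sec2} contains generalities on mapping tori and the proof of Theorem \ref{flex}. Theorems \ref{main} and \ref{flux} are proved in Section \ref{sec3}, and Theorem \ref{rigid} in Section \ref{sec4}.

\section{Mapping tori and prequantizations over $B\times\C P^n$}\label{sec2}

The mapping torus of a diffeomorphism $\psi$ of $Y$ is the quotient of $\R\times Y$ by $(s+1,y)\sim(s,\psi(y))$. By a \emph{family} we mean a smooth fibre bundle over $\S^1$. Forms, connections and derivatives on a family are always taken along its fibres. By Gray's theorem, a family of closed co-oriented contact manifolds is the mapping torus of a contactomorphism, whose class in $\pi_0(\Cont)$ is unique up to conjugacy and is unchanged by deformations of the family. Hence a contactomorphism is contact isotopic to the identity as soon as its mapping torus can be deformed to a family isomorphic to a constant one.

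Fix a closed prequantization $(P,\theta)\to(B,\omega)$ with Reeb flow $\phi_t$, and $\varphi\in\SCont(P,\theta)$. We first describe how to pass from $\varphi$ to a map of the form $L_\alpha$. Put
$$P'=(\R\times\S^1\times P)\big/\,(x+1,y,p)\sim(x,y,\phi_y\varphi(p)),\qquad\theta'=\theta+x\,dy.$$
This is a prequantization over
$$B'=(\R\times\S^1\times B)\big/\,(x+1,y,b)\sim(x,y,\overline\varphi(b)),\qquad\omega'=\omega+dx\wedge dy.$$
The \emph{suspension} of $\varphi$ is the strict contactomorphism $\varphi'(x,y,p)=(x,y,\varphi(p))$. It covers the time-one map of $\partial_x=X_{-dy}$.

\begin{lemma}\label{susp}
If $\varphi$ is tangentially trivial, or stably tangentially trivial, then so is $\varphi'$.
\end{lemma}
\begin{proof}
The map $(s,x,y,b)\mapsto(s+x,b)$ identifies $B'_{\varphi'}$ with the pull-back of $B_\varphi\to\S^1$ along $\T^3\to\S^1$, $(s,x,y)\mapsto s+x$. The bundle $T_{\varphi'}$ is the sum of the pull-back of $T_\varphi$ and a trivial line bundle. The bundle $P'_{\varphi'}$ is the tensor product of the pull-back of $P_\varphi$ and a circle bundle coming from the $(x,y)$-torus. So the given trivialization of $B_\varphi$ pulls back to a trivialization $(B\times\T^2)\times\S^1\to B'_{\varphi'}$ with the required properties.
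\end{proof}

Let $\LL$ be the quotient of $P\times\C$ by the action $t\cdot(p,v)=(\phi_{-t}p,e^{2\pi it}v)$. It is a Hermitian line bundle over $B$ with connection $\nabla=d+2\pi i\theta$ and curvature $2\pi i\omega$. Our Hermitian products are antilinear in the first variable. Let $V_{k,n}$ be the unit sphere bundle of $\EE=\LL^k\otimes\C^{n+1}$. Writing $v$ for the tautological section over the total space of $\EE$, we equip $V_{k,n}$ with
$$\lambda=\frac1{2\pi}\Im\langle v,\nabla v\rangle=k\theta+\frac1{2\pi}\Im\langle v,dv\rangle.$$
The Reeb flow is multiplication by $e^{2\pi it}$, and the quotient is $(B\times\C P^n,k\omega\oplus\omega_{FS})$. We set $\varphi_{k,n}[p,v]=[\varphi(p),v]$.

From now on we regard $\LL$ and $\EE$ as bundles over the family $B_\varphi$. The unit sphere bundle of $\EE$ is then the mapping torus of $\varphi_{k,n}$. Choose an $\omega$-compatible complex structure $J$ on $T_\varphi$ and put $|w|^2=\omega(w,Jw)$.

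\begin{lemma}\label{beta}
There are constants $c,C>0$ such that for all large $k$ and all $n\geq4m(m+1)$ there is an $\EE$-valued 1-form $\beta$ on the family $B_\varphi$ satisfying, for all $w\in T_\varphi$,
$$\beta(Jw)=-i\beta(w),\qquad|\beta(w)|\geq c|w|,\qquad|d^\nabla\beta(w,Jw)|\leq C|w|^2.$$
\end{lemma}
\begin{proof}
We use Auroux's parametric version \cite[Theorem 2]{Au1} of Donaldson's theorem \cite{Don}; see also \cite[Theorem 3.2]{Au2}. Given a path $(J_s)_{s\in[0,1]}$ of compatible almost complex structures on $B$, it provides, for all large $k$, asymptotically $J_s$-holomorphic sections of $\LL^{-k}\otimes\C^{m+1}$ which are uniformly transverse to zero and depend $C^1$-continuously on $s$. The rank exceeds $m$, so uniform transversality is a uniform lower bound on the norm. The complex conjugates $\sigma_s$ are therefore sections of $\LL^k\otimes\C^{m+1}$ with
\begin{equation}\label{sigma}
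c_0\leq|\sigma_s|\leq C_0,\qquad|\nabla^{1,0}\sigma_s|\leq C_0.
\end{equation}
Here $c_0,C_0>0$ are independent of $k$ and $s$, and the metric on $B$ is not rescaled by $k$. After smoothing in $s$, we may assume that the dependence on $s$ is smooth.

Apply this over two arcs whose interiors cover $\S^1$, obtaining $\sigma^1$ and $\sigma^2$. Take functions $\rho_1,\rho_2$ on $\S^1$, supported in these interiors, with $\rho_1^2+\rho_2^2=1$. Then $\sigma=(\rho_1\sigma^1,\rho_2\sigma^2)$ is a section of $\LL^k\otimes\C^{2m+2}$ over $B_\varphi$. It satisfies \eqref{sigma}, since derivatives are taken along the fibres.

A generic antilinear bundle map $\kappa:T_\varphi\to\C^{2m}$ is injective, because the non-injective maps have real codimension $2m+2>\dim B_\varphi$. Fix one, independently of $k$, and let $\beta=\sigma\otimes\kappa$. It takes values in $\LL^k\otimes\C^{4m(m+1)}\subset\EE$ and has the first two properties. In
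$$d^\nabla\beta=\nabla^{1,0}\sigma\wedge\kappa+\nabla^{0,1}\sigma\wedge\kappa+\sigma\otimes d\kappa$$
the middle term has type $(0,2)$ and vanishes on $(w,Jw)$. The other two terms are bounded independently of $k$.
\end{proof}

\begin{lemma}\label{deform}
If $4\pi kc^2>C^2$, then $\lambda_t=\Im\langle v,\nabla v+2t\beta\rangle$ restricts to a contact form on the family $\{|v|=1\}$ for every $t\geq0$.
\end{lemma}
\begin{proof}
Put $u=\nabla v+t\beta$. A tangent vector $X$ to the total space of $\EE$, along a fibre of the family, is determined by $u(X)$ and its projection $w\in T_\varphi$. Define an almost complex structure $J_t$ by $(u(X),w)\mapsto(iu(X),Jw)$. As $\beta$ is antilinear, $(\nabla v)(J_tX)=i(u(X)+t\beta(w))$. Therefore
$$d|v|^2\circ J_t=-2\lambda_t.$$
Thus the kernel of $\lambda_t$ on $\{|v|=1\}$ is the field of $J_t$-complex tangent hyperplanes. It suffices to show that $d\lambda_t$ tames $J_t$ at the points where $|v|=1$.

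When we differentiate $\lambda_t=\Im\langle v,u+t\beta\rangle$ and substitute $\nabla v=u-t\beta$, the mixed terms in $u$ and $\beta$ cancel. Since $d^\nabla\nabla v=2\pi ik\,\omega\,v$, we obtain
$$d\lambda_t(X,J_tX)=2|u(X)|^2+2t^2|\beta(w)|^2+2\pi k|v|^2|w|^2+2t\Im\langle v,d^\nabla\beta(w,Jw)\rangle.$$
For $|v|=1$ this is at least $2|u(X)|^2+2(c^2t^2-Ct+\pi k)|w|^2$, which is positive for $X\neq0$.
\end{proof}

The next lemma is a normal form near an isotropic submanifold. Take a family of closed manifolds, a Euclidean metric on its vertical cotangent bundle $T^*$, and a Hermitian bundle $\NN$ with a unitary connection. Write $v=(p,z)$ for points of $T^*\oplus\NN$. In a local orthonormal frame $(\epsilon_i)$ of $T^*$, the canonical form is $\lambda_{can}=\sum p_i\epsilon_i$.

\begin{lemma}\label{normal}
Let $\nu$ be a 1-form on $T^*\oplus\NN$ which is locally of the form $\sum a_{ij}p_i\,dp_j+\sum b_i\epsilon_i$, where the $a_{ij}$ are functions on the base and the $b_i$ are quadratic forms in $v$. Then
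$$\mu=\lambda_{can}+\Im\langle z,\nabla z\rangle+\nu$$
is a contact form on $\{|v|=\delta\}$ for all small $\delta>0$. The bound on $\delta$ is uniform when the metric, the connection and $\nu$ depend smoothly on a parameter in a compact interval.
\end{lemma}
\begin{proof}
In local orthonormal and unitary frames,
\begin{align*}
\mu&=\textstyle\sum p_i\epsilon_i+\Im\langle z,dz\rangle+\sum a_{ij}p_i\,dp_j+O(|v|^2),\\
d\mu&=\textstyle\sum dp_i\wedge\epsilon_i+d\Im\langle z,dz\rangle+\sum a_{ij}\,dp_i\wedge dp_j+O(|v|).
\end{align*}
So $d\mu$ is symplectic near the zero section, and the Liouville field $Y$ given by $\imath_Yd\mu=\mu$ is $O(|v|)$. Comparing the coefficients of $\epsilon_i$ and of $dz$ gives $dp(Y)=p+O(|v|^2)$ and $dz(Y)=z/2+O(|v|^2)$. Hence $Y(|v|^2)=2|p|^2+|z|^2+O(|v|^3)$, and $Y$ is transverse to small sphere bundles. All estimates are uniform in the parameter.
\end{proof}

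\begin{proof}[Proof of Theorem \ref{flex}]
Take $k$ large enough for Lemmas \ref{beta} and \ref{deform}. The mapping torus of $\varphi_{k,n}$ is $(\{|v|=1\},\ker\lambda_0)$. It deforms to $(\{|v|=1\},\ker\lambda_{1/\delta})$ for any $\delta>0$. The map $v\mapsto\delta v$ pulls $\lambda_1$ back to $\delta^2\lambda_{1/\delta}$. It is therefore enough to deform $(\{|v|=\delta\},\ker\lambda_1)$ to a constant family for one value of $\delta$.

The image of $\beta$ is a complex subbundle of $\EE$ isomorphic to the conjugate bundle $\overline{T_\varphi}$. Let $\NN$ be its orthogonal complement, with any unitary connection. Identify the image of $\beta$ with the real bundle $T_\varphi^*$ by $v\mapsto2\Im\langle v,\beta(\cdot)\rangle$, and transport the metric. Then $\EE=T_\varphi^*\oplus\NN$ and $2\Im\langle v,\beta\rangle=\lambda_{can}$. Writing $\Im\langle v,\nabla v\rangle$ in unitary frames adapted to this splitting shows that $\lambda_1$ is of the form considered in Lemma \ref{normal}.

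Now identify $B_\varphi$ with $B\times\S^1$ as in the hypothesis. The class $[\NN]=(n+1)[\LL^k]-[\overline{T_\varphi}]$ is pulled back from $K(B)$. The rank of $\NN$ exceeds $m$, so $\NN$ is determined by its $K$-theory class. It is thus isomorphic, as a Hermitian bundle, to a pull-back from $B$. Deform $\nu$ linearly to zero. Then deform the metric on $T_\varphi^*$ and the connection on $\NN$ linearly to ones pulled back from $B$. For small $\delta$, Lemma \ref{normal} shows that this is a deformation through families of contact manifolds, and it ends at a constant family.
\end{proof}

\section{Strict contactomorphisms without translated points}\label{sec3}

In this section we construct a symplectic 10-manifold $B$ with a symplectomorphism $f$ without fixed points to which Theorem \ref{flex} applies. We begin with the building blocks.

Let $p\neq q$ be primes and write $\zeta_r=e^{2\pi i/r}$. Let $\Sigma\subset\C P^1\times\C P^1$ be the curve
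$$u^pw^q=u^p+w^q+1.$$
It is the fibre product of $u\mapsto u^p$ and $w\mapsto(w^q+1)/(w^q-1)$. These maps have disjoint sets of critical values, so $\Sigma$ is smooth. It is connected because it is ample. It carries the automorphisms
$$g(u,w)=(\zeta_pu,w),\qquad h(u,w)=(u,\zeta_qw),\qquad f=gh.$$
None of the four points with $u,w\in\{0,\infty\}$ lies on $\Sigma$, so $f$ has no fixed points. On the other hand, $\Sigma/\langle h\rangle$ is the $u$-sphere, on which $g$ is a rotation. The same holds with the roles of $g$ and $h$ exchanged. Fix an $f$-invariant area form on $\Sigma$.

Let $\D$ be the closed unit disc and let $R_0^\pm$ be the quotient of $\D\times\Sigma$ by the cyclic group generated by $(z,\sigma)\mapsto(\zeta_{pq}^{\mp1}z,f(\sigma))$. It has four cyclic quotient singularities, at $u=0,\infty$ and $w=0,\infty$ on the central sphere $\{z=0\}$. Let $R^\pm$ be the minimal resolution. It retracts to a tree of spheres, so it is simply connected. It contains two spheres with intersection number one.

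The circle $\S^1_z$ of rotations of $z$ acts on $R^\pm$. The automorphism induced by $\Id\times f$, again denoted $f$, is the element $\zeta_{pq}^{\pm1}$ of this circle. Choose an $\S^1_z$-invariant K\"ahler form on $R^\pm$ that agrees with the product form away from a small neighbourhood of the exceptional curves. Near its boundary, $R^\pm$ is then a flat $\Sigma$-bundle over an annulus, with projection $z^{pq}$, holonomy $f^{\pm1}$ and a locally split symplectic form.

\begin{lemma}\label{circle}
The space $R^\pm/\langle h\rangle$ has a continuous circle action which commutes with $f$, is rotation of $u$ near the boundary, and in which $\zeta_p$ acts as $g$. The same holds with $(g,p,u)$ and $(h,q,w)$ exchanged.
\end{lemma}
\begin{proof}
The torus $\T=\S^1_z\times\S^1_u$ acts on $R_0^\pm/\langle h\rangle$, which is a quotient of $\D\times\C P^1$. Resolve only the singularities of $R_0^\pm$ at $u=0,\infty$, and let $Y$ be the quotient of the result by $\langle h\rangle$. Near $u=0,\infty$, rotation of $u$ is defined on $\Sigma$ itself and commutes with $f$. It therefore lifts to the resolution, and $\T$ acts on $Y$.

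Let $S\subset Y$ be the central sphere. It is fixed pointwise by $\S^1_z$. Since $h\in\S^1_z$, the map $h$ acts as a complex reflection at the smooth points of the partial resolution that lie over $S$. At the two points $c,d\in S$ where $w=0,\infty$, the functions $(z^q,w^{\pm q})$ are coordinates on $Y$. Hence $Y$ is a smooth complex surface near $S$. The space $R^\pm/\langle h\rangle$ is obtained from $Y$ by replacing small coordinate balls about $c$ and $d$ by spaces $O_c$ and $O_d$. The resolution is toric, so the standard action of the diagonal torus on each punctured ball extends over $O_c$, respectively $O_d$.

Let $a,b\in S$ be the two fixed points of $\T$. Choose coordinates about them in which $\T$ acts diagonally and $S$ is the second axis. A neighbourhood of $S$ is $\S^1_z$-equivariantly a disc bundle in a complex line bundle on which $\S^1_z$ acts by scalars. We can thus lift an isotopy of $S$ taking $c,d$ to $a,b$, and use uniqueness of equivariant tubular neighbourhoods of points. This gives an $\S^1_z$-equivariant diffeomorphism, supported near $S$, which takes small balls about $c,d$ to balls about $a,b$ and respects the coordinates.

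Consequently $R^\pm/\langle h\rangle$ is $\S^1_z$-equivariantly homeomorphic, by the identity near the boundary, to the space obtained from $Y$ by inserting $O_c$ and $O_d$ at $a$ and $b$. The whole torus $\T$ acts on this space. The elements $\zeta_p\in\S^1_u$ and $g\in\S^1_z$ act in the same way on the dense subset $Y\setminus\{a,b\}$, hence everywhere. So $\S^1_u$ is the required circle. The last assertion follows from the symmetry of the equation of $\Sigma$.
\end{proof}

Choose four distinct primes $p_1,q_1,p_2,q_2>31$ and let $N$ be their product. For $i=1,2$ let $\Sigma_i$, $f_i=g_ih_i$ and $R_i^\pm$ be the objects associated with $(p_i,q_i)$. Put $F=\Sigma_1\times\Sigma_2$ and $f=(f_1,f_2)$. The cyclic group $\langle f\rangle$ has order $N$ and contains the four maps $g_i,h_i$.

Let $E$ be the complement of an open tubular neighbourhood of a smooth fibre in a rational elliptic surface. It is simply connected, and its intersection form contains $-E_8$. We scale its symplectic form so that near $\partial E$ it is the product form on an annulus times the torus $\T^2$ of area one.

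Let $\Pi$ be a disc with three holes, equipped with an area form. Take the flat $\T^2\times F$-bundle over $\Pi$ with holonomies $\Id$, $f_1^{\pm1}$, $f_2^{\pm1}$ around the holes. Fill in the holes with
\begin{equation}\label{pieces}
E\times\Sigma_1\times\Sigma_2,\qquad\T^2\times R_1^\pm\times\Sigma_2,\qquad\T^2\times\Sigma_1\times R_2^\pm.
\end{equation}
The result is a compact symplectic 8-manifold $C^\pm$ on which $f$ acts symplectically. There are no fixed points, because $f$ has none on $F$ and every piece in \eqref{pieces} has a factor $\Sigma_i$. The boundary of each piece surjects onto its fundamental group. Since $E$ and $R_i^\pm$ are simply connected, the three pieces together kill $\pi_1(\T^2\times F)$ and lifts of the loops around the holes. So $C^\pm$ is simply connected.

Let $B^\pm$ be the flat $C^\pm$-bundle over a second torus $(\T^2,dx'\wedge dy')$, with holonomy $f$ in the $x'$-direction and $\Id$ in the $y'$-direction. Near its boundary, $B^+$ is a flat $F$-bundle over $(-\varepsilon,0]\times\T^5$. In coordinates $(t,\vartheta,x,y,x',y')$ its symplectic form is
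\begin{equation}\label{collar}
dt\wedge d\vartheta+dx\wedge dy+dx'\wedge dy'+\omega_F,
\end{equation}
and its holonomy along a loop is $f^j$, where $j$ is the integral of $d\vartheta+dx'$ over the loop. After changing the signs of both $t$ and $\vartheta$, the manifold $B^-$ has the same description over $[0,\varepsilon)\times\T^5$. The map
\begin{equation}\label{glue}
(t,\vartheta,x,y,x',y')\longmapsto(t,\ \vartheta+x'-x,\ x',\ y'+t,\ x,\ y-t)
\end{equation}
preserves both \eqref{collar} and $d\vartheta+dx'$. It therefore lifts to an $f$-equivariant symplectomorphism of the extended collars. Gluing by this lift, we obtain a closed symplectic 10-manifold
$$B=B^+\cup B^-$$
with a symplectomorphism $f$ of order $N$ without fixed points. Each $\pi_1(B^\pm)$ is the fundamental group of the base torus. By \eqref{glue}, the fundamental group of the common boundary surjects onto $\pi_1(B^+)\times\pi_1(B^-)$. So $B$ is simply connected by van Kampen's theorem.

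\begin{lemma}\label{homotopic}
The map $f:B\to B$ is homotopic to the identity.
\end{lemma}
\begin{proof}
On $B^\pm$, the map $f$ is the time-one map of the horizontal lift of $\partial_{x'}$, which is tangent to the boundary. So $\langle f\rangle$ acts trivially on the homology of $B^+$, of $B^-$ and of $B^+\cap B^-$. By the Mayer--Vietoris sequence, $(\gamma_*-1)^2=0$ on $H_*(B,\Z)$ for every $\gamma\in\langle f\rangle$. If $\gamma$ has prime order $r$, it follows that $r(\gamma_*-1)=0$. By the transfer, the quotient map
$$\pi_\gamma:B\to B/\langle\gamma\rangle$$
is then an isomorphism on homology with coefficients in $\Z[1/r]$. By obstruction theory, for every prime $\ell\neq r$ the localization map $e_\ell:B\to B_{(\ell)}$ factors up to homotopy through $\pi_\gamma$.

It suffices to show that each of the maps $g_i,h_i$ is homotopic to the identity. By symmetry we consider only $g_1$. For $\ell\neq p_1$, the identity $\pi_{g_1}\circ g_1=\pi_{g_1}$ gives $e_\ell\circ g_1\simeq e_\ell$.

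For $\ell=p_1$ we use $\pi_{h_1}$. The space $B/\langle h_1\rangle$ is built in the same way as $B$, with $\Sigma_1$ replaced by the $u$-sphere and $R_1^\pm$ by $R_1^\pm/\langle h_1\rangle$. The rotations of the $u$-sphere and the circle actions of Lemma \ref{circle} agree on the overlaps and commute with all holonomies. They therefore define a circle action on $B/\langle h_1\rangle$ which contains $g_1$. Hence $\pi_{h_1}\circ g_1\simeq\pi_{h_1}$, and again $e_\ell\circ g_1\simeq e_\ell$.

Two maps from a finite complex to a simply connected complex of finite type are homotopic if they become homotopic after localization at every prime \cite[Theorem II.5.3]{HMR}. Thus $g_1\simeq\Id$.
\end{proof}

Let $B_f$ be the mapping torus of $f$ and $T_f$ its vertical tangent bundle.

\begin{lemma}\label{lines}
The class of $T_f$ in $K(B_f)$ is an integer combination of line bundles.
\end{lemma}
\begin{proof}
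Let $Z$ be the union of two copies of $\Pi\times\T^2\times\T^2$ glued by \eqref{glue}. Then $B$ is the union of a flat $F$-bundle over $Z$ and six \emph{cores}, each a flat bundle over $\T^2$ with one of the fibres \eqref{pieces}. The mapping torus decomposes accordingly. Outside the cores,
$$T_f=TZ\oplus A_1\oplus A_2,$$
where $A_i$ is the line bundle tangent to $\Sigma_i$.

Choose a nowhere vanishing vector field on $\Pi$ which is normal to the outer boundary and to the two circles along which the $R_i^\pm$ are attached. This is possible because there is no condition on the remaining circle. Together with constant frames on the tori, it trivializes the symplectic tangent bundle of each half of $Z$. The differential of \eqref{glue} is a constant symplectic matrix, so the two trivializations can be joined. Hence $TZ\cong\C^3$.

For each core let $X$ be its factor $E$ or $R_i^\pm$. Along $\partial X$, our choices identify $TX$ with $\C^2$ if $X=E$, and with $\C\oplus A_i$ if $X=R_i^\pm$. The map $f$ acts on $X$ as an element of a circle action preserving this identification: the trivial action on $E$, and $\S^1_z$ on $R_i^\pm$. Flat circle bundles over $\T^3$ are trivial. So the mapping torus of the core maps to $X$, in such a way that the summand $TX$ of $T_f$ and its identification along the boundary are pulled back from $X$. Extend $A_i$ by $\det TX$ over the cores with $X=R_i^\pm$, and by $T\Sigma_i$ over the other cores. Then
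$$[T_f]-[\C^3\oplus A_1\oplus A_2]$$
is a sum of six classes, each pulled back from $\widetilde K(X/\partial X)$ by a map $B_f\to X/\partial X$.

It remains to see that $K(X/\partial X)$ is generated by line bundles. Stable complex bundles over a 4-complex are classified by $c_1$ and $c_2$, and subtracting a line bundle removes $c_1$. In each $X$ there are classes $y,y'\in H^2(X,\partial X)$ whose product generates $H^4(X,\partial X)\cong\Z$. If $L$ and $L'$ are the corresponding line bundles, then $(L-1)(L'-1)$ has $c_1=0$ and $c_2=-yy'$. Its multiples realize every value of $c_2$.
\end{proof}

Since $H^1(B,\Z)=0$, every line bundle on $B\times\S^1$ is pulled back from $B$. Lemma \ref{lines} therefore gives
\begin{equation}\label{pulled}
H^*[T_f]\ \text{ is pulled back from $K(B)$, for every map } H:B\times\S^1\to B_f.
\end{equation}

\begin{proposition}\label{isotopic}
The map $f:B\to B$ is smoothly isotopic to the identity.
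\end{proposition}
\begin{proof}
A homotopy from $\Id$ to $f$ defines a self homotopy equivalence of $B\times[0,1]$ which is a diffeomorphism on the boundary. This is an element $\sigma$ of the smooth structure set $\mathcal S$ of $B\times[0,1]$ relative to the boundary. The set $\mathcal S$ is a group under stacking. The $h$-cobordism theorem gives a homomorphism from $\mathcal S$ to the group of pseudo-isotopy classes of diffeomorphisms of $B$, which takes $\sigma$ to $[f]$. Put $\widehat B=(B\times[0,1])/(B\times\{0,1\})$. As $B$ is simply connected, the surgery sequence \cite[Chapter 10]{Wal} gives an exact sequence of groups
$$bP_{12}\to\mathcal S\to[\widehat B,G/O],$$
where $bP_{12}$ has order $992=2^5\cdot31$.

The homotopy also gives a fibre homotopy equivalence $H:B\times\S^1\to B_f$ which is the identity on one fibre. View $[\widehat B,BO]$ as a direct summand of $KO(B\times\S^1)$. The image of $\sigma$ in this group is, up to sign, the difference between $H^*T_f$ and the pull-back of $TB$. It vanishes by \eqref{pulled}. So the normal invariant of $\sigma$ comes from $[\widehat B,G]$. This is a finite group, and its order involves only primes dividing the orders of the stable stems $\pi_j^s$ for $1\leq j\leq11$, namely $2,3,5,7$.

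Thus $\sigma$ has finite order prime to $N$. Since $f^N=\Id$, the map $f$ is pseudo-isotopic to the identity. On a closed simply connected manifold of dimension at least five, pseudo-isotopy implies isotopy by Cerf's theorem \cite{Cer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{homotopic} and averaging, every class in $H^2(B,\R)$ has an $f$-invariant representative. After a small invariant perturbation and a rescaling, we may therefore assume that the symplectic form $\omega$ of $B$ is integral. This does not change the complex bundle $T_f$.

Let $(P,\theta)$ be a prequantization of $(B,\omega)$. As $B$ is simply connected, $f$ has a strict lift $\varphi$, and $\varphi^N$ belongs to the Reeb flow \cite[Lemma 2.3 and Theorem 2.4]{AS}. Composing $\varphi$ with an element of the Reeb flow, we arrange that $\varphi^N=\Id$.

By Proposition \ref{isotopic} there is a diffeomorphism $B\times\S^1\to B_f$ over $\S^1$. Under it, $P_\varphi$ is pulled back from $B$ because $H^1(B,\Z)=0$, and $[T_f]$ is pulled back from $B$ by \eqref{pulled}. So $\varphi$ is stably tangentially trivial. By Theorem \ref{flex}, $\varphi_{k,n}$ is contact isotopic to the identity for large $k$ and every $n\geq120$. It has order $N$. It covers $f\times\Id$, which has no fixed points, so it has no translated points. Finally, $V_{k,n}$ is an $S^{2n+1}$-bundle over $B$, so it is simply connected and has dimension $2n+11$.
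\end{proof}

\begin{proof}[Proof of Theorem \ref{flux}]
Let $\varphi'$ be the suspension of the map $\varphi$ just constructed. By Lemma \ref{susp} and Theorem \ref{flex}, for large $k$ and $n$ the map $\varphi'_{k,n}$ is contact isotopic to the identity on the prequantization of
$$M=(B'\times\C P^n,\,k\omega'\oplus\omega_{FS}).$$
The form $\alpha=-k\,dy$ is closed, integral and nowhere zero, and $X_\alpha=\partial_x$. Its time-one map acts as $f\times\Id$ on each fibre of $M\to\T^2$, so it has no fixed points. Both $L_\alpha$ and $\varphi'_{k,n}$ are strict lifts of this map. They differ by an element of the Reeb flow, and hence $L_\alpha$ is contact isotopic to the identity.

If $[\alpha]$ were in $\Gamma_\omega$, the time-one map would be Hamiltonian and would have a fixed point \cite{FO,LT}. So $[\alpha]$ is a non-zero element of $\ker\I$.
\end{proof}

\begin{remark}
If $j$ is prime to $N$, then $f^j$ generates $\langle f\rangle$ and has no fixed points. By choosing the four primes large, we can thus exclude translated points for any prescribed finite number of positive iterates, without increasing the dimension. Moreover, our maps move every Reeb orbit by a definite distance. Every contactomorphism sufficiently $C^0$-close to them is therefore also without translated points.
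\end{remark}

\section{Formally trivial classes in the image of $\I$}\label{sec4}

We now apply the suspension to a different base. Give the torus $A=\C^3/(\Z+i\Z)^3$ its standard integral K\"ahler form. A sufficiently ample linear system on $A$ contains a surface whose only singularity is of type $A_3$. Let $B$ be a nearby smooth member, and let $(P,\theta)$ be the restriction to $B$ of a prequantization of $A$. The vanishing cycles give Lagrangian spheres $K_1,K_2,K_3\subset B$ such that $K_1\cap K_3=\emptyset$ and $K_2$ meets each of the other two transversely in one point. See \cite{Se1} for the local model; by Moser's theorem, we may find these spheres using a cohomologous K\"ahler form that is standard in the coordinates of that model.

Let $\tau$ be the Dehn twist along $K_2$, supported in a small open Weinstein neighbourhood $U$. The symplectic form is exact on $U$, the set $U$ is simply connected, and $H^1_c(U)=0$. So $\tau^2$ has a strict lift $\varphi$ supported over $U$.

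\begin{lemma}\label{twist}
The map $\varphi$ is tangentially trivial.
\end{lemma}
\begin{proof}
By \cite[Proposition 1.1]{Se2}, there is a smooth family $(\omega_s,\psi_s)$ of symplectic forms and compactly supported symplectomorphisms of $T^*S^2$, starting at the standard form and $\tau^2$, such that for $s>0$ the map $\psi_s$ is isotopic to the identity through compactly supported symplectomorphisms of $\omega_s$. Here $\omega_s$ is obtained by adding $s$ times the area form of $S^2$. Fix a small $s_0>0$ and such an isotopy for $\psi_{s_0}$. After rescaling, this isotopy and the maps $\psi_s$ for $s\leq s_0$ are supported in $U$. Cutting off the added term outside these supports extends $\omega_s$ to a non-degenerate 2-form on $B$.

This gives a trivialization of $B_\varphi$, standard outside $U$, under which $T_\varphi$ is pulled back from $B$. The Euler class of $P_\varphi$ differs from a pull-back by a class coming from $H^2_c(U\times\S^1)=H^2_c(U)$. So it is a pull-back as well.
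\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $V=P'$, $M=B'$ and $\alpha=-dy$, so that we may take $L_\alpha=\varphi'$. By Lemmas \ref{twist} and \ref{susp}, the mapping torus of $\varphi'$ is diffeomorphic to $V\times\S^1$ over $\S^1$, in such a way that the contact hyperplanes form a symplectic bundle isomorphic to a pull-back from $V$. Hence $L_\alpha$ is formally trivial.

Let $\widetilde B\subset\C^3$ be the preimage of $B$, with the restriction $\lambda_{st}$ of the standard Liouville form. It is a properly embedded complex surface with $c_1=0$, and its intersections with large generic balls are Liouville domains. The manifold $(V,\theta')$ is covered by
$$\widetilde V=\bigl(T^*\S^1\times\widetilde B\times\R,\ x\,dy+\lambda_{st}+dz\bigr).$$
Lift $K_1\cup U\cup K_3$ to $\widetilde B$, keeping the same names for the spheres and for the twist. For $j>0$ consider the embedded exact Lagrangians
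$$Q=\S^1\times\tau^{2j}(K_1),\qquad Q'=\S^1\times K_3$$
in $T^*\S^1\times\widetilde B$, where $\S^1$ is the zero section. Seidel \cite[Section 2]{Se1} proves that $HF(\tau^{2j}(K_1),K_3)\neq0$ over $\Z_2$ in every Liouville domain with $c_1=0$ containing the three spheres. By the K\"unneth formula, $HF(Q,Q')\neq0$.

Suppose that $L_\alpha^j$ is contact isotopic to the identity. Let $\Lambda\subset V$ be the product of $\{0\}\times\S^1$ with a Legendrian lift of $K_1$ to $P$. Then $L_\alpha^j(\Lambda)$ is Legendrian isotopic to $\Lambda$. Lift this isotopy to an isotopy $(\Lambda_t)_{t\in[0,1]}$ of compact Legendrians in $\widetilde V$, starting at a lift $\Lambda_0$ which lies over $Q$. The projection of $\Lambda_1$ to $T^*\S^1\times\widetilde B$ is embedded and disjoint from $Q'$, since this is already true of the projections to $M$.

The isotopy lies over $T^*\S^1\times W$ for a large Liouville domain $W\subset\widetilde B$. We may thus replace $\widetilde B$ by the completion of $W$. Choose a Legendrian lift $\Lambda'$ of $Q'$ whose $z$-coordinate is everywhere larger than that of all the $\Lambda_t$. Then $\Lambda_t\cup\Lambda'$ is an isotopy of Legendrian links. By \cite{EES}, the homology of the Legendrian contact algebra over $\Z_2$ is the same at both ends.

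At $t=1$ there are no Reeb chords, so this homology is $\Z_2$. At $t=0$, after a small perturbation, the chords are the points of $Q\cap Q'$, and they all run from $\Lambda_0$ to $\Lambda'$. Every disc counted by the differential therefore has exactly one negative puncture and is a Floer strip; compare \cite{LZ}. So the homology is the tensor algebra on $HF(Q,Q')$. This forces $HF(Q,Q')=0$, a contradiction.
\end{proof}

\end{document}
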